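\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Rad}{Rad}
\renewcommand{\qedsymbol}{Q.E.D.}

\begin{document}

\title{Dirac Operator on Hypersurfaces with a Collar of Finite Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hijazi--Montiel--Zhang bound $\lambda_1\ge\frac n2\inf H$ for the Dirac
operator of a compact hypersurface is shown to hold as soon as the ambient
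scalar curvature is nonnegative on a one-sided neighbourhood of width
$1/\inf H$. The hypersurface need not bound, and the width is optimal. For each
smaller width the best lower bound is found, and the limiting manifolds are
described. The proofs rest on a nonlinear Dirac equation, which is solved by
Borsuk's theorem. Applications to rigidity and to the hyperspherical radius are
given.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be the $n$--dimensional boundary of a compact spin manifold of
nonnegative scalar curvature, and suppose that its normalized mean curvature $H$
is nonnegative. Hijazi, Montiel and Zhang \cite[Theorem 6]{HMZ} proved that the
lowest nonnegative eigenvalue of the Dirac operator of $\Sigma$ satisfies
\begin{equation}\label{hmz}
\lambda_1\ge\frac n2\,H_0,\qquad H_0=\inf_\Sigma H,
\end{equation}
and related the equality case to parallel spinors.

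This estimate has been developed in several directions. There is a conformal
version \cite{HMZ2}, and a version for negative lower bounds on the scalar
curvature, due to Hijazi, Montiel and Rold\'an \cite{HMR}. Hijazi and Montiel
\cite{HM} refined (\ref{hmz}) to an inequality involving the function $H$
itself. Gro{\ss}e and Nakad \cite{GN} treated noncompact boundaries under
bounded geometry and coercivity assumptions. Recently Raulot \cite{Ra2} proved
(\ref{hmz}) for complete manifolds with compact boundary and arbitrary ends, and
extended it to initial data sets (see also \cite{Ch}). These estimates have
become a basic tool for Gromov's fill-in problems \cite{Gr2,Ba1,BTW,AL}.

In all these results $\Sigma$ bounds a compact or complete manifold, and the
curvature of the whole of that manifold enters. On the other hand, the band
width inequalities \cite{Gr1,CZ} and the shielding theorem \cite{LUY} show that
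a lower bound for the scalar curvature has consequences at a finite distance.
Their spinorial proofs add a potential to the Dirac operator. If this is done on
a collar of width $d$, one gets (\ref{hmz}) with an error which disappears only
when $d\to\infty$ (see Remark \ref{rem-linear}).

In this paper we show that there is no error at all once $d\ge1/H_0$. That is
(see Theorems \ref{main} and \ref{open}):
\begin{quote}\it
Inequality {\rm(\ref{hmz})} holds if the ambient manifold is spin, complete and
of nonnegative scalar curvature only up to the distance $1/H_0$ from $\Sigma$,
on the inner side.
\end{quote}
Nothing is required further away, and the collar may have any topology. The
equality case of (\ref{hmz}) and the inequalities of \cite{HM} and \cite{HMR}
are localized in the same way. The width $1/H_0$ cannot be reduced. In fact we
prove (see Theorem \ref{profile}) that the best lower bound for a collar of
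width $d$ is
$$
\lambda_1\ge\frac n2\,H_0\,\Theta_n(H_0d),
$$
where $\Theta_n=0$ on $[0,\frac2{n+1}]$, $\Theta_n=1$ on $[1,\infty]$, and in
between $\Theta_n$ is the inverse of the increasing function
\begin{equation}\label{L}
L_n(y)=\int_0^1\frac{ds}{\sqrt{y^2+(1-y^2)s^{1-n}}},\qquad 0\le y\le1.
\end{equation}
This comes from a comparison theorem which is valid for any lower bound of the
scalar curvature (see Theorem \ref{comparison}). Its limiting manifolds are
bands of negative mass Schwarzschild type over manifolds with a Killing spinor.

The new ingredient is a potential which depends on the unknown spinor. We first
derive a Reilly type identity (\ref{identity}) containing a free function of two
variables, a distance and the normalized length of the Dirac current. The
identity singles out a nonlinear Dirac equation. This equation is odd, and we
impose a boundary condition of index one, so Borsuk's theorem provides a
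non-trivial solution (see Theorem \ref{exist}). The estimates then follow from
explicit solutions of a first order equation for the free function. The linear
framework is borrowed. The doubled spinor bundle, and a potential which absorbs
the mean curvature of the far boundary, are used by Cecchini and Zeidler
\cite{CZ}. The idea of prescribing one chiral half of the boundary value in
terms of an eigenspinor is due to Hijazi and Montiel \cite{HM}.

The last section gives finite width versions of a rigidity theorem for flat
domains and of Gromov's inequality for the hyperspherical radius.

\section{Preliminaries}

Throughout, $n\ge2$ and $\Omega$ is a compact connected $(n+1)$--dimensional
Riemannian spin manifold with smooth non-empty boundary. We write $\Rb$ for its
scalar curvature, $\bS\Omega$ for its spinor bundle, $\gamma$ for Clifford
multiplication, $\nb$ for the Levi-Civita connections and $\overline D$ for the
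Dirac operator. On spinors, $\la\,,\ra$ is the \emph{real part} of the Hermitian
product. Let $N$ be the inner unit normal, $A=-\nb N$ the shape operator and
$H=\frac1n\operatorname{trace}A$, so that $H=1$ for the Euclidean unit ball.

The bundle $\bS\Omega_{|\partial\Omega}$ carries the Clifford multiplication and
the connection
\begin{equation}\label{gauss}
\gamma^\partial(X)=\gamma(X)\gamma(N),\qquad
\nabla_X=\nb_X-\tfrac12\gamma^\partial(AX).
\end{equation}
The associated Dirac operator $D$ is the intrinsic one if $n$ is even, and the
direct sum of the intrinsic one and its opposite if $n$ is odd. We recall from
\cite[Sections 2 and 3]{HMZ} that $\gamma(N)$ is $\nabla$--parallel, that
\begin{equation}\label{extr}
D=\frac n2H-\gamma(N)\overline D-\nb_N,\qquad D\gamma(N)=-\gamma(N)D,
\end{equation}
and that every spinor field $\chi$ on $\Omega$ satisfies
\begin{equation}\label{reilly}
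\int_\Omega\Big(|\nb\chi|^2-|\overline D\chi|^2+\frac{\Rb}4|\chi|^2\Big)
=\int_{\partial\Omega}\Big(\la D\chi,\chi\ra-\frac n2H|\chi|^2\Big).
\end{equation}

We fix a connected component $\Sigma$ of $\partial\Omega$ and denote by
$\lambda_1$ the lowest nonnegative eigenvalue of $D$ on $\Sigma$. It is the
least absolute value of an eigenvalue of the intrinsic Dirac operator, for the
induced spin structure. We put
$$
\Sigma'=\partial\Omega\setminus\Sigma,\qquad
\Sigma'_-=\{x\in\Sigma':H(x)<0\},\qquad d=\dist(\Sigma,\Sigma'_-).
$$
The distance to the empty set is $\infty$. Thus the setting of \cite{HMZ} is
that of $d=\infty$.

We shall work in the bundle $E=\bS\Omega\oplus\bS\Omega$. For
$\psi=(\psi_1,\psi_2)$ and a local orthonormal frame $e_1,\dots,e_{n+1}$, let
\begin{align*}
\sigma(X)\psi&=\big(-\gamma(X)\psi_2,\ \gamma(X)\psi_1\big),\\
\cD\psi&=\sum_i\sigma(e_i)\nb_{e_i}\psi
=(-\overline D\psi_2,\ \overline D\psi_1).
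\end{align*}
The endomorphism $\sigma(X)$ is symmetric, $\sigma(X)^2=|X|^2$, and $\sigma$ is
parallel. The \emph{current} of $\psi$ is the vector field $J$ given by
$$
\la J,X\ra=\la\sigma(X)\psi,\psi\ra=2\la\gamma(X)\psi_1,\psi_2\ra .
$$
Since $|J|\le2|\psi_1||\psi_2|\le|\psi|^2$, we may define
$$
t=\frac{|J|}{|\psi|^2}\in[0,1],\qquad w=\sqrt{1-t^2},\qquad
\xi=\frac J{|J|},\qquad \zeta=\psi-t\,\sigma(\xi)\psi,
$$
with the convention that $t=0$ and $\xi=0$ where $J=0$. The letter $w$ also
stands for $\sqrt{1-t^2}$ when $t$ is an independent variable.

\begin{proposition}
Every smooth section $\psi$ of $E$ satisfies
\begin{equation}\label{alg}
\la\zeta,\psi\ra=|\zeta|^2=w^2|\psi|^2,\qquad
\big|\,|\psi_1|^2-|\psi_2|^2\big|\le w|\psi|^2,
\end{equation}
and $\diver J=2\la\cD\psi,\psi\ra$. Where $J\ne0$ we have
\begin{equation}\label{dt}
|\psi|^2X(t)=2\la\nb_X\psi,\sigma(\xi)\zeta\ra .
\end{equation}
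\end{proposition}

\begin{proof}
The identities in (\ref{alg}) follow from
$\la\sigma(\xi)\psi,\psi\ra=t|\psi|^2$, and the inequality from
$|J|\le2|\psi_1||\psi_2|$. Next,
$\la\nb_XJ,Y\ra=2\la\nb_X\psi,\sigma(Y)\psi\ra$. Taking the trace gives
$\diver J$. Taking $Y=\xi$ gives $X|J|$, and hence
$|\psi|^2X(t)=2\la\nb_X\psi,\sigma(\xi)\psi-t\psi\ra$, which is (\ref{dt}).
\end{proof}

\section{A Nonlinear Reilly Type Identity}

Let $I$ be a compact interval, $r:\Omega\to I$ a Lipschitz function and
$\beta=\beta(r,t)$ a real function of class $C^1$ on $I\times[0,1]$. We write
$\beta_r,\beta_t$ for its partial derivatives and set
\begin{equation}\label{Q}
b=t\beta_t,\qquad
\cQ[\beta]=\frac{n+1}n\beta^2+\frac{1-t^2}n\big(2\beta b-(n-1)b^2\big).
\end{equation}
Given $\psi$, we evaluate these functions at $(r(x),t(x))$ and define
\begin{align*}
Z_X&=\beta\,\sigma(X)\psi+b\,\la\xi,X\ra\,\sigma(\xi)\zeta,\\
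F&=\frac1n\sum_i\sigma(e_i)Z_{e_i}=\frac{n+1}n\,\beta\psi+\frac1n\,b\,\zeta,\\
T_X&=\nb_X\psi+Z_X-\sigma(X)F .
\end{align*}
Both $Z$ and $F=F(\psi)$ depend pointwise on $\psi$. They are odd in $\psi$ and
bounded by a constant times $|\psi|$. They are also continuous in $\psi$,
because $b\to0$ as $t\to0$. Hence they define continuous maps from $L^2$ to
$L^2$.

\begin{proposition}
For every section $\psi$ of $E$ of Sobolev class $W^{1,2}$,
\begin{multline}\label{identity}
\int_\Omega\Big(|T|^2-|\cD\psi-F|^2+\Big(\frac{\Rb}4+\cQ[\beta]\Big)|\psi|^2
+\beta_r\la\nb r,J\ra\Big)\\
=\int_{\partial\Omega}\Big(\la D\psi,\psi\ra-\frac n2H|\psi|^2
-\beta\la J,N\ra\Big).
\end{multline}
Here $D$ acts on each of $\psi_1,\psi_2$, and its term is understood as the
pairing of $W^{-1/2,2}$ with $W^{1/2,2}$.
\end{proposition}

\begin{proof}
Both sides are continuous on $W^{1,2}$, so we may take $\psi$ smooth. The
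vector $\beta(r,t)J$ is a $C^1$ function of $(r,\psi)$. Indeed, for $\psi\ne0$
the function $t$ is locally Lipschitz and is smooth except where the factor $J$
vanishes, and at $\psi=0$ one uses homogeneity of degree two. So $\beta J$ is a
Lipschitz vector field. By (\ref{dt}) and $J=t|\psi|^2\xi$, almost everywhere
$$
\diver(\beta J)=2\la\nb\psi,Z\ra+\beta_r\la\nb r,J\ra .
$$
Expanding the squares and using $\sum_i\sigma(e_i)Z_{e_i}=nF$, we find
$$
|T|^2-|\cD\psi-F|^2
=|\nb\psi|^2-|\cD\psi|^2+2\la\nb\psi,Z\ra+|Z|^2-n|F|^2 .
$$
By (\ref{alg}),
\begin{align*}
|Z|^2&=\big((n+1)\beta^2+2w^2\beta b+w^2b^2\big)|\psi|^2,\\
n^2|F|^2&=\big((n+1)^2\beta^2+2(n+1)w^2\beta b+w^2b^2\big)|\psi|^2,
\end{align*}
so $n|F|^2-|Z|^2=\cQ[\beta]|\psi|^2$. The integrand on the left of
(\ref{identity}) is therefore
$$
|\nb\psi|^2-|\cD\psi|^2+\frac{\Rb}4|\psi|^2+\diver(\beta J).
$$
It remains to apply (\ref{reilly}) to $\psi_1$ and $\psi_2$, and the divergence
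theorem to $\beta J$.
\end{proof}

\begin{remark}
The functions $\beta$ which give sharp results are $C^1$ only for $t<1$. We
shall replace them by
$$
\beta^\theta(r,t)=\beta(r,\theta t),\qquad 0<\theta<1 .
$$
Then $b(r,t)$ is replaced by $b^\theta(r,t)=b(r,\theta t)$. Since
$2\beta b-(n-1)b^2\le\beta^2/(n-1)$, definition (\ref{Q}) gives
\begin{equation}\label{reg}
\cQ[\beta^\theta](r,t)\ge\cQ[\beta](r,\theta t)
-\frac{1-\theta^2}{n(n-1)}\,\beta(r,\theta t)^2 .
\end{equation}
\end{remark}

\section{A Boundary Problem for a Nonlinear Dirac Equation}

Let $\varphi\not\equiv0$ be a smooth section of $\bS\Omega_{|\Sigma}$, extended
by zero to $\Sigma'$. Consider the real Hilbert space
$$
\cX=\big\{\psi\in W^{1,2}(E):\ \psi_1+\gamma(N)\psi_2=c\,\varphi
\text{ on }\partial\Omega\text{ for some }c=c(\psi)\in\R\big\}.
$$
Note that $\psi_1+\gamma(N)\psi_2$ vanishes at a point if and only if
$\sigma(N)\psi=\psi$ there.

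We shall use Borsuk's theorem in the following form \cite[\S 8]{De}. Let $K$ be
a continuous odd map from the closed unit ball of a real Banach space into that
space, with relatively compact image and with no fixed point on the unit sphere.
Then the Leray--Schauder degree of $\mathrm{Id}-K$ at $0$ is odd. In particular,
the image of $\mathrm{Id}-K$ contains a neighbourhood of $0$.

\begin{theorem}\label{exist}
Let $r$ and $\beta$ be as in Section 3. There exists $\psi\in\cX$ such that
\begin{equation}\label{nonlinear}
\cD\psi=F(\psi),\qquad\int_\Omega|\psi|^2=1 .
\end{equation}
If $D\varphi=u\varphi$ for a smooth real function $u$ on $\Sigma$, then
\begin{multline}\label{key}
\int_\Omega\Big(|T|^2+\Big(\frac{\Rb}4+\cQ[\beta]\Big)|\psi|^2
+\beta_r\la\nb r,J\ra\Big)
+\int_{\Sigma'}\Big(\frac n2H+\beta(r,1)\Big)|\psi|^2\\
=\int_\Sigma\Big(u\big(|\psi_1|^2-|\psi_2|^2\big)-\beta\la J,N\ra
-\frac n2H|\psi|^2\Big),
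\end{multline}
and the last integrand is at most
\begin{equation}\label{bdry}
\Big(|u|\,w+|\beta|\,t-\frac n2H\Big)|\psi|^2 .
\end{equation}
\end{theorem}

\begin{proof}
We begin with the linear theory, as in \cite[Section 2]{Ba2}. The operator $\cD$
is of Dirac type, and its Green formula is
$$
\int_\Omega\big(\la\cD\psi,\chi\ra+\la\psi,\cD\chi\ra\big)
=-\int_{\partial\Omega}\la\sigma(N)\psi,\chi\ra .
$$
By (\ref{extr}), $\cD=\sigma(N)(\nb_N+D-\frac n2H)$ along $\partial\Omega$, and
the involution $\sigma(N)$ anticommutes with $D$. So the conditions
$\sigma(N)\psi=\pm\psi$ are local elliptic boundary conditions, adjoint to each
other, and they define Fredholm problems \cite[Sections 7 and 8]{BB}. If
$\cD\psi=\pm\psi$ and $\sigma(N)\psi=\pm\psi$ with the same sign, the Green
formula gives $2\int_\Omega|\psi|^2=-\int_{\partial\Omega}|\psi|^2$, so
$\psi=0$. Thus $\cD-1$, under the condition $\sigma(N)\psi=\psi$, has neither
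kernel nor cokernel. As $\varphi$ extends smoothly to $\Omega$, the map
\begin{equation}\label{iso}
\cX\longrightarrow L^2(E)\oplus\R,\qquad
\psi\longmapsto\big(\cD\psi-\psi,\ c(\psi)\big)
\end{equation}
is an isomorphism. Let $G$ be its inverse, and define on $L^2(E)\oplus\R$
$$
K(\chi,c)=\big(F(\psi)-\psi,\ c\big),\qquad\text{where }\psi=G(\chi,c).
$$
This map is continuous and odd. By Rellich's theorem it sends bounded sets to
relatively compact sets. The image of $\mathrm{Id}-K$ lies in the hyperplane
$L^2(E)\oplus\{0\}$, so by Borsuk's theorem $K$ has a fixed point on the unit
sphere. Its image under $G$ is a non-trivial solution of $\cD\psi=F(\psi)$. We
can normalize it because $F$ is homogeneous of degree one.

Now put $\eta=\gamma(N)\psi_2$. Since $D$ is symmetric and anticommutes with
$\gamma(N)$, and $\psi_1+\eta=c\varphi$, we have
\begin{align*}
\int_{\partial\Omega}\la D\psi,\psi\ra
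&=\int_{\partial\Omega}\big(\la D\psi_1,\psi_1\ra-\la D\eta,\eta\ra\big)
=\int_{\partial\Omega}\la D(\psi_1+\eta),\psi_1-\eta\ra\\
&=\int_\Sigma u\,\la\psi_1+\eta,\psi_1-\eta\ra
=\int_\Sigma u\big(|\psi_1|^2-|\psi_2|^2\big).
\end{align*}
On $\Sigma'$ we have $\sigma(N)\psi=\psi$, so that $\la J,N\ra=|\psi|^2$ and
$t=1$ wherever $\psi\ne0$. Hence (\ref{key}) follows from (\ref{identity}). The
bound (\ref{bdry}) follows from (\ref{alg}).
\end{proof}

\section{Lower Bounds for the Hypersurface Dirac Operator}

We first treat collars whose width is at least the inverse of the mean
curvature. This condition may be imposed point by point:
\begin{equation}\label{hyp}
\Rb\ge0\ \text{ on }\Omega,\qquad H(x)>0\ \text{ and }\
\dist(x,\Sigma'_-)\ge\frac1{H(x)}\ \text{ for all }x\in\Sigma .
\end{equation}
No lower bound is assumed for the mean curvature of $\Sigma'$.

\begin{proposition}\label{weighted}
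Assume {\rm(\ref{hyp})}. Let $\varphi\not\equiv0$ satisfy $D\varphi=u\varphi$ on
$\Sigma$, where $u$ is a smooth real function with $|u|\le\frac n2H$. Then
$\Sigma'$ is empty. Moreover, either $u=\frac n2H$ and $\varphi$ extends to a
parallel spinor on $\Omega$, or $u=-\frac n2H$ and $\gamma(N)\varphi$ does.
\end{proposition}

\begin{proof}
Let $H_0=\inf_\Sigma H$. Choose $0<\varepsilon<1/H_0$ so small that
$H>-1/(4\varepsilon)$ on $\Sigma'$, and put
$$
k=1-\varepsilon H_0,\qquad
\rho=\min\big\{\dist(\cdot,\Sigma'_-),\,1/H_0\big\},\qquad
r=\varepsilon+k\rho .
$$
Then $|\nb r|\le k<1$, $r=\varepsilon$ on $\Sigma'_-$, and
$r-\rho=\varepsilon(1-H_0\rho)\ge0$. In particular $r\ge1/H$ on $\Sigma$. Take
$$
\beta(r,t)=\frac n{2r}\,\frac t{1+w}.
$$
For $t<1$ we have $b=\beta/w$, so
$$
\cQ[\beta]=\frac2n(1+w)\beta^2=\frac{t\beta}r .
$$
Fix $\theta<1$ with $2\theta-1>k$. Since $0\le\beta^\theta\le nt/(2r)$,
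inequality (\ref{reg}) gives
$$
\cQ[\beta^\theta]\ge\Big(\theta-\frac{1-\theta^2}{2(n-1)}\Big)
\frac{t\beta^\theta}r\ge(2\theta-1)\frac{t\beta^\theta}r .
$$

Let $\psi$ be given by Theorem \ref{exist} for $r$ and $\beta^\theta$. We
examine the terms of (\ref{key}). In $\Omega$, since
$\beta^\theta_r=-\beta^\theta/r$,
$$
\cQ[\beta^\theta]|\psi|^2+\beta^\theta_r\la\nb r,J\ra
\ge(2\theta-1-k)\frac{\beta^\theta}r\,|J| ,
$$
and the right side is positive wherever $J\ne0$. On $\Sigma'$ the function
$\frac n2H+\beta^\theta(r,1)$ is positive. This is clear where $H\ge0$, and on
$\Sigma'_-$ it holds because $\theta>\frac12$ gives
$\beta^\theta(\varepsilon,1)\ge n/(8\varepsilon)$. On $\Sigma$,
$$
|u|\,w+t\beta^\theta\le|u|\,w+t\beta=|u|\,w+\frac n{2r}(1-w)\le\frac n2H .
$$
Thus the left side of (\ref{key}) is a sum of nonnegative terms, while the
integrand on the right is nonpositive. All of them must vanish.

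It follows that $J=0$ and $T=0$ almost everywhere. As $\beta^\theta$ and
$b^\theta$ vanish for $t=0$, we get $Z=0$ and $F=0$, and so $\nb\psi=0$. Hence
$|\psi_1|$ and $|\psi_2|$ are constants, not both zero. The vanishing of the
integral over $\Sigma'$ now shows that $\Sigma'$ is empty. On $\Sigma$ we are
left with
$$
u\big(|\psi_1|^2-|\psi_2|^2\big)=\frac n2H\big(|\psi_1|^2+|\psi_2|^2\big).
$$
So either $\psi_2=0$ and $u=\frac n2H$, or $\psi_1=0$ and $u=-\frac n2H$. The
boundary condition reads $\psi_1=c\varphi$ in the first case and
$\psi_2=-c\gamma(N)\varphi$ in the second. In both cases $c\ne0$.
\end{proof}

The localized form of (\ref{hmz}) is an immediate consequence.

\begin{theorem}\label{main}
Let $\Omega$ be a compact connected Riemannian spin manifold and $\Sigma$ a
component of its boundary, satisfying {\rm(\ref{hyp})}. Then
\begin{equation}\label{main-ineq}
\lambda_1\ge\frac n2\inf_\Sigma H .
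\end{equation}
Equality holds if and only if $\Sigma=\partial\Omega$, $H$ is constant and
$\Omega$ has a non-trivial parallel spinor. In that case $\Omega$ is Ricci flat,
and the eigenspinors for $\lambda_1$ are exactly the boundary values of parallel
spinors. Furthermore, under {\rm(\ref{hyp})} every smooth section $\varphi$ of
$\bS\Omega_{|\Sigma}$ satisfies
\begin{equation}\label{holo}
\int_\Sigma\frac1H|D\varphi|^2\ge\frac{n^2}4\int_\Sigma H|\varphi|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $\lambda_1\le\frac n2\inf_\Sigma H$. Proposition \ref{weighted}
applies to each eigenspinor for $\lambda_1$, with $u=\lambda_1\ge0$. It shows
that $\Sigma'$ is empty, that $\frac n2H\equiv\lambda_1$ and that the
eigenspinor extends to a parallel spinor. As is well known, $\Omega$ is then
Ricci flat. Conversely, by (\ref{extr}) the restriction $\varphi$ of a parallel
spinor satisfies $D\varphi=\frac n2H\varphi$. This proves (\ref{main-ineq}) and
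settles the equality case.

An eigenvalue $\nu$ of the self-adjoint elliptic operator $H^{-1/2}DH^{-1/2}$
gives a non-trivial solution of $D\varphi=\nu H\varphi$. By Proposition
\ref{weighted}, $|\nu|\ge n/2$. Applying this spectral bound to
$H^{1/2}\varphi$, for arbitrary $\varphi$, we obtain (\ref{holo}).
\end{proof}

When $\Sigma'$ is empty, (\ref{main-ineq}) is the theorem of \cite{HMZ} and
(\ref{holo}) is that of \cite{HM}. A complete manifold with $\Rb\ge0$ and compact
strictly mean convex boundary contains compact domains satisfying (\ref{hyp}),
so the case $X=0$ of the eigenvalue estimate for complete manifolds in
\cite{Ra2} is included too.

\begin{remark}\label{rem-linear}
If $\beta$ does not depend on $t$, then (\ref{nonlinear}) is a linear equation of
Callias type, as in \cite{CZ}. The usual potential $\beta=n/((n+1)r)$ leads,
through (\ref{key}), to
$$
\lambda_1^2\ge\frac{n^2}4\Big(H_0^2-\frac4{(n+1)^2d^2}\Big),
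$$
which is weaker than (\ref{hmz}) for every finite $d$. The potential used above
vanishes on spinors without current. This is why it costs nothing on $\Sigma$.
\end{remark}

We turn to narrower collars, and at the same time allow any lower bound
$n(n+1)\kappa$ for the scalar curvature. Fix real numbers $\kappa$, $H_0>0$ and
$\mu\ge0$ such that
\begin{equation}\label{range}
\mu^2<H_0^2+\min\{\kappa,0\}.
\end{equation}
Equivalently, $m=H_0^2+\kappa-\mu^2$ satisfies $m>\max\{\kappa,0\}$. Let
\begin{equation}\label{ell}
\ell=\int_0^1\frac{ds}{\sqrt{\mu^2-\kappa s^2+ms^{1-n}}},
\end{equation}
and let $f:(0,\ell]\to(0,1]$ be the increasing diffeomorphism with
$$
(f')^2=\mu^2-\kappa f^2+mf^{1-n}.
$$
We introduce the functions
$$
p=\frac{nf'}{2f},\qquad q=\frac{n\mu}{2f},\qquad
\omega=\frac{n(n+1)}4\,mf^{-n-1}.
$$
Then $p(\ell)=\frac n2H_0$, $q(\ell)=\frac n2\mu$, and $p(r)\to\infty$ as
$r\to0$. The equation for $f$ and its derivative give
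\begin{equation}\label{ode}
\begin{gathered}
\frac{n+1}n(p^2-q^2)=\omega-\frac{n(n+1)}4\kappa>0,\\
p'=-\frac2nq^2-\omega,\qquad q'=-\frac2npq .
\end{gathered}
\end{equation}
If $g$ is a metric of scalar curvature $R$ on an $n$--manifold, the scalar
curvature of $dr^2+f^2g$ is
\begin{equation}\label{warp}
\frac R{f^2}-4p'-\frac{4(n+1)}np^2
=\frac{R-n(n-1)\mu^2}{f^2}+n(n+1)\kappa .
\end{equation}
For the round sphere of radius $1/\mu$ this is a Schwarzschild metric of negative
mass, with a cosmological constant if $\kappa\ne0$. Its singularity lies at
$r=0$.

\begin{proposition}\label{beta}
Let $t_0(r)=\sqrt{1-q^2/p^2}\in(0,1]$, and define on $(0,\ell]\times[0,1]$
$$
\beta(r,t)=\begin{cases}\sqrt{p^2-q^2}&\text{if }t\le t_0,\\[2pt]
(p-qw)/t&\text{if }t\ge t_0.\end{cases}
$$
Then $\beta$ is positive, nondecreasing in $t$, and of class $C^1$ for $t<1$. The
functions $\beta$, $\beta_r$ and $wb$ are continuous up to $t=1$, with
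$\beta(r,1)=p$ and $\beta_r<0$. Moreover,
\begin{gather}
t\beta+qw\le p,\label{b1}\\
\beta+w^2b=pt\qquad\text{for }t\ge t_0,\label{b2}\\
\frac{n(n+1)}4\kappa+\cQ[\beta]=\max\{t,t_0\}\,|\beta_r|
\qquad\text{for }t<1.\label{b3}
\end{gather}
\end{proposition}

\begin{proof}
The condition $t\ge t_0$ means $pw\le q$. If $\mu=0$, then $t_0=1$ and
$\beta=p$. If $\mu>0$, then $t_0<1$, and for $t_0\le t<1$ the second expression
gives
$$
wb=\frac{q-pw}t\ge0 .
$$
Along the curve $t=t_0(r)$ the two expressions agree and both have zero
$t$--derivative, so their $r$--derivatives agree too. This proves the assertions
on regularity and monotonicity, and (\ref{b2}). Inequality (\ref{b1}) is an
equality for $t\ge t_0$, and is the Cauchy--Schwarz inequality for $t\le t_0$.

For $t\le t_0$ we have $b=0$ and $t_0=\beta/p$. By (\ref{ode}),
$$
\frac{n(n+1)}4\kappa+\cQ[\beta]=\omega,\qquad
t_0\beta_r=\frac{pp'-qq'}p=-\omega .
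$$
For $t\ge t_0$ we have $\beta^2-w^2b^2=p^2-q^2$. With (\ref{b2}) this gives
\begin{align*}
n\cQ[\beta]&=(n-1)(\beta^2-w^2b^2)+2\beta(\beta+w^2b)\\
&=(n+1)(p^2-q^2)+2q(q-pw).
\end{align*}
By (\ref{ode}) again,
$$
\frac{n(n+1)}4\kappa+\cQ[\beta]=\omega+\frac2nq(q-pw)=-(p'-q'w)=-t\beta_r .
$$
Since $\omega>0$, in both cases $\beta_r<0$ and (\ref{b3}) holds.
\end{proof}

\begin{theorem}\label{comparison}
Let $\kappa,H_0,\mu$ satisfy {\rm(\ref{range})} and let $0<a<\ell$. Let $\Omega$
be a compact connected Riemannian spin manifold and $\Sigma$ a component of its
boundary, such that
$$
\Rb\ge n(n+1)\kappa,\quad H\ge H_0\text{ on }\Sigma,\quad
H\ge-\frac{f'(a)}{f(a)}\text{ on }\Sigma',\quad d\ge\ell-a .
$$
Then
$$
\lambda_1\ge\frac n2\,\mu .
$$
Equality holds if and only if $\Omega$ is isometric to
$([a,\ell]\times\Sigma,\ dr^2+f^2g_\Sigma)$, with $\Sigma=\{r=\ell\}$, and
$\Sigma$ carries a non-trivial Killing spinor with Killing number $\pm\mu/2$
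(a parallel spinor if $\mu=0$).
\end{theorem}

\begin{proof}
Suppose that $\lambda_1\le\frac n2\mu$. We shall show that $\Omega$ is the stated
warped product and that $\Sigma$ has scalar curvature $R=n(n-1)\mu^2$. This is
enough. Indeed, Friedrich's theorem \cite{Fr} states that
$\lambda_1^2\ge\frac n{4(n-1)}\inf R$, with equality if and only if $\Sigma$ has
a real Killing spinor or a parallel spinor. Conversely, a Killing spinor with
Killing number $\pm\mu/2$ is an eigenspinor for $\mp\frac n2\mu$.

\smallskip
\emph{Step 1: approximate solutions.} Put
$r=\max\{a,\ \ell-\dist(\cdot,\Sigma)\}$. Then $|\nb r|\le1$, $r=\ell$ on
$\Sigma$ and $r=a$ on $\Sigma'_-$. In particular $\frac n2H+p(r)\ge0$ on
$\Sigma'$. Let $\varphi$ be an eigenspinor for $u=\lambda_1$, and let $\beta$ be
the function of Proposition \ref{beta}, restricted to $[a,\ell]\times[0,1]$. For
$\theta<1$, let $\psi^\theta$ be given by Theorem \ref{exist} for
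$\beta^\theta$. We write $J^\theta,Z^\theta,F^\theta,T^\theta$ for the associated
fields. Below, $C$ denotes constants independent of $\theta$.

The functions $\beta^\theta$ and $wb^\theta$ are bounded uniformly in $\theta$,
because $w\le\sqrt{1-\theta^2t^2}$ and $wb$ is bounded. As $|\zeta|=w|\psi|$,
\begin{equation}\label{unif}
|Z^\theta|+|F^\theta|\le C|\psi^\theta| .
\end{equation}
By (\ref{iso}), $\cD:\cX\to L^2(E)$ is a Fredholm operator, so
$\|\psi\|_{W^{1,2}}\le C(\|\cD\psi\|_{L^2}+\|\psi\|_{L^2})$ on $\cX$. Hence the
$\psi^\theta$ are bounded in $W^{1,2}$.

On $\Sigma$ we have $\lambda_1\le q(\ell)$, $\frac n2H\ge p(\ell)$ and
$0<\beta^\theta\le\beta$. By (\ref{bdry}) and (\ref{b1}), the right side of
(\ref{key}) is nonpositive. On the left side, (\ref{reg}), (\ref{b3}) and uniform
continuity give
\begin{gather*}
\frac{n(n+1)}4\kappa+\cQ[\beta^\theta]\ge\max\{t,t_0\}|\beta_r|-o(1),\\
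\beta^\theta_r=-|\beta_r|+o(1),\qquad\beta^\theta(r,1)=p+o(1),
\end{gather*}
uniformly on $[a,\ell]\times[0,1]$ as $\theta\to1$. With
$c_0=\min|\beta_r|>0$, we conclude that
\begin{multline}\label{defect}
\int_\Omega|T^\theta|^2
+\frac14\int_\Omega\big(\Rb-n(n+1)\kappa\big)|\psi^\theta|^2
+\int_{\Sigma'}\Big(\frac n2H+p(r)\Big)|\psi^\theta|^2\\
+c_0\int_\Omega\Big(\max\big\{|J^\theta|,t_0|\psi^\theta|^2\big\}
-\la\nb r,J^\theta\ra\Big)\le o(1).
\end{multline}
The four integrands are nonnegative, so each integral tends to zero.

\smallskip
\emph{Step 2: the limit.} Along a sequence $\theta\to1$, the $\psi^\theta$
converge to a section $\psi$ weakly in $W^{1,2}$, strongly in $L^2(\Omega)$ and
in $L^2(\partial\Omega)$, and almost everywhere. In particular
$\int_\Omega|\psi|^2=1$. By (\ref{unif}),
$|\nb\psi^\theta-T^\theta|\le C|\psi^\theta|$. Since $T^\theta\to0$ in $L^2$, we
get $|\nb\psi|\le C|\psi|$ almost everywhere. Thus $\log(|\psi|+\delta)$ is
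$C$--Lipschitz for every $\delta>0$. As $\Omega$ is compact and connected,
$|\psi|$ lies between two positive constants, and $\psi$ is Lipschitz.

Let $J$ be the current of $\psi$. Passing to the limit in (\ref{defect}), we
obtain
$$
\Rb=n(n+1)\kappa,\qquad |J|\ge t_0|\psi|^2>0,\qquad\nb r=\frac J{|J|}.
$$
So $r$ is of class $C^{1,1}$ and $|\nb r|=1$. We also obtain
$\frac n2H=-p(r)<0$ on $\Sigma'$. Hence $\Sigma'=\Sigma'_-$, and $r=a$ on
$\Sigma'$.

\smallskip
\emph{Step 3: the Hessian of $r$.} Let $X$ be a smooth vector field. Denote by
$Y^\theta$ and $Y$ its projections onto the orthogonal complements of $J^\theta$
and $J$. Since $J$ has no zeros, $Y^\theta\to Y$ almost everywhere. The
definition of $T$ and (\ref{alg}) give
$$
\la\nb_{Y^\theta}\psi^\theta-T^\theta_{Y^\theta},\,
\sigma(Y^\theta)\psi^\theta\ra
=\frac1n\big(\beta^\theta+w^2b^\theta\big)|Y^\theta|^2|\psi^\theta|^2,
$$
where the coefficient is evaluated on $\psi^\theta$. The left side is the scalar
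product of $\nb\psi^\theta-T^\theta$, which converges weakly in $L^2$, with
$Y^\theta\otimes\sigma(Y^\theta)\psi^\theta$, which converges strongly in $L^2$.
On the right side, $\beta^\theta+w^2b^\theta$ converges uniformly to
$\beta+w^2b$ as a function of $(r,t)$. Indeed, it differs from
$(\beta+w^2b)(r,\theta t)$ by
$(1-\theta^2)t^2b(r,\theta t)\le C\sqrt{1-\theta^2}$. Using (\ref{b2}), we find
in the limit
$$
\la\nb_YJ,Y\ra=2\la\nb_Y\psi,\sigma(Y)\psi\ra=\frac2n\,p\,|J|\,|Y|^2
$$
almost everywhere. The Hessian of $r$ is symmetric and annihilates $\nb r$.
Therefore, if $\overline g$ is the metric of $\Omega$,
$$
\Hess r=\frac{f'(r)}{f(r)}\,\big(\overline g-dr^2\big).
$$
By iteration this equation shows that $r$ is smooth up to the boundary. It has
no critical points, and equals $\ell$ on $\Sigma$ and $a$ on $\Sigma'$. So its
gradient flow identifies $\Omega$ with $[a,\ell]\times\Sigma$, and the last
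equation integrates to $\overline g=dr^2+f^2g_\Sigma$. Finally,
$\Rb=n(n+1)\kappa$ and (\ref{warp}) give $R=n(n-1)\mu^2$.
\end{proof}

Since $f'(a)/f(a)\to\infty$ as $a\to0$, the hypothesis on $\Sigma'$ always holds
for small $a$. Consequently, under (\ref{range}),
\begin{equation}\label{free}
\Rb\ge n(n+1)\kappa,\quad H\ge H_0\text{ on }\Sigma,\quad d\ge\ell
\quad\Longrightarrow\quad\lambda_1>\frac n2\mu .
\end{equation}
The inequality is strict because the limiting manifolds have $d<\ell$. For
$\kappa=0$ this gives the bound announced in the Introduction.

\begin{theorem}\label{profile}
Let $\Omega$ be a compact connected Riemannian spin manifold with $\Rb\ge0$, and
let $H\ge H_0>0$ on the boundary component $\Sigma$. Then
\begin{equation}\label{theta}
\lambda_1\ge\frac n2\,H_0\,\Theta_n(H_0d).
\end{equation}
Among the nondecreasing functions on $(0,\infty]$ for which this statement is
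true, $\Theta_n$ is the largest.
\end{theorem}

\begin{proof}
The function $L_n$ in (\ref{L}) is continuous and strictly increasing, with
$L_n(0)=\frac2{n+1}$ and $L_n(1)=1$. For $\kappa=0$ and $0\le\mu<H_0$, formula
(\ref{ell}) reads $H_0\ell=L_n(\mu/H_0)$. If $0\le\mu<H_0\Theta_n(H_0d)$, then
$\ell<d$, and (\ref{free}) gives $\lambda_1>\frac n2\mu$. This proves
(\ref{theta}).

Now let $0<d<1/H_0$ be given, and take any $\mu$ with
$H_0\Theta_n(H_0d)<\mu<H_0$. Then $\ell>d$. Let $g$ be the metric of the round
sphere of radius $1/\mu$. By (\ref{warp}), $dr^2+f^2g$ is a scalar flat metric on
$[\ell-d,\ell]\times S^n$. The width is $d$, and on $\{r=\ell\}$ we have $H=H_0$
and $\lambda_1=\frac n2\mu$. So $\Theta_n$ cannot be increased at any point of
$(0,1)$. The Euclidean ball shows that the value at $\infty$ cannot exceed $1$.
\end{proof}

\begin{remark}
For $n=3$ one has $L_3(y)=1/(1+\sqrt{1-y^2})$, and (\ref{theta}) becomes
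$$
\lambda_1\ge\frac3{2d}\sqrt{2H_0d-1}\qquad\text{for }\tfrac12\le H_0d\le1 .
$$
For $\mu=0$, statement (\ref{free}) bounds the width as soon as $\Sigma$ has a
harmonic spinor. When that spinor comes from a non-zero index, this is a band
width estimate of the type proved in \cite{Gr1,CZ}. The comparison theorems of
\cite{CZ} with warped products over spheres require a contracting map of non-zero
degree defined on the whole band. In Theorem \ref{comparison} no map appears.
\end{remark}

We close this section with the version for manifolds which need not be complete.

\begin{theorem}\label{open}
Let $M$ be an $(n+1)$--dimensional Riemannian spin manifold with compact
boundary, on which $H\geq H_0>0$. Suppose that for every $s<d_0$ the set
$M_s=\{\dist(\cdot,\partial M)\le s\}$ is compact and $\Rb\ge n(n+1)\kappa$ on
$M_s$. Then on each component of $\partial M$:
\begin{enumerate}
\item if $\kappa=0$ and $d_0=1/H_0$, we have $\lambda_1\ge\frac n2H_0$;
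\item if $\kappa=-1$, $H_0>1$ and $\coth d_0=H_0$, we have
$\lambda_1\ge\frac n2\sqrt{H_0^2-1}$.
\end{enumerate}
Both statements become false if $d_0$ is decreased.
\end{theorem}

\begin{proof}
In both cases $d_0=\int_0^1(H_0^2+\kappa-\kappa s^2)^{-1/2}ds$. Suppose that the
conclusion fails on a component $\Sigma$. Then $\mu=2\lambda_1/n$ satisfies
(\ref{range}). Since $\mu^2+ms^{1-n}>H_0^2+\kappa$ for $s<1$, we have
$\ell<d_0$. Choose a smooth function equal to $1$ on $M_\ell$ and compactly
supported in $\{\dist(\cdot,\partial M)<d_0\}$, and take its superlevel set for a
regular value in $(0,1)$. The component $\Omega$ of this set which contains
$\Sigma$ is compact and has $d\ge\ell$. Then (\ref{free}) gives
$\lambda_1>\frac n2\mu=\lambda_1$, which is absurd.

As $\mu^2$ increases to $H_0^2+\kappa$, the number $\ell$ increases to $d_0$. The
warped products $(0,\ell]\times S^n$ over the sphere of radius $1/\mu$ then prove
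the last assertion.
\end{proof}

In each case $d_0$ is the radius of the Euclidean or hyperbolic ball whose
boundary has mean curvature $H_0$. For compact $M$ with $\Rb\ge-n(n+1)$
everywhere, the second statement is the inequality of \cite{HMR}.

\section{Rigidity and the Hyperspherical Radius}

Estimates for the boundary Dirac operator lead to rigidity results for compact
domains \cite{HMZ,Ra1,HM}. Proposition \ref{weighted} shows that a collar is
enough, and that the absence of further boundary is part of the conclusion. When
$\Sigma'$ is assumed to be empty, the next result is due to Raulot \cite{Ra1} and
to Hijazi and Montiel \cite{HM}.

\begin{theorem}\label{rigid}
Assume {\rm(\ref{hyp})}. Let $\iota:\Sigma\to\R^{n+1}$ be an isometric immersion
which induces the same spin structure as $\Omega$, and whose mean curvature
satisfies $|H_\iota|\le H$. Then $\Omega$ is flat, $\Sigma$ is its whole
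boundary, and the shape operators satisfy $A=\pm A_\iota$.
\end{theorem}

\begin{proof}
We identify $\bS\Omega_{|\Sigma}$, with the structure (\ref{gauss}), and the
corresponding bundle for $\iota$. The constant spinors of $\R^{n+1}$ then give a
frame of this bundle consisting of sections $\varphi$ with
$$
\nabla_X\varphi=-\tfrac12\gamma^\partial(A_\iota X)\varphi,\qquad
D\varphi=\tfrac n2H_\iota\varphi .
$$
By Proposition \ref{weighted}, $\Sigma'$ is empty and $H_\iota=\pm H$. According
to the sign, either all the $\varphi$ or all the $\gamma(N)\varphi$ extend to
parallel spinors. So $\bS\Omega$ has a parallel frame, and $\Omega$ is flat. In
the first case (\ref{gauss}) gives $\gamma^\partial(AX-A_\iota X)\varphi=0$, so
$A=A_\iota$. In the second case $A=-A_\iota$, because $\gamma(N)$ is
$\nabla$--parallel and anticommutes with $\gamma^\partial(X)$.
\end{proof}

For example, suppose that $\Rb\ge0$, that $\Sigma$ is isometric to the unit
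sphere with $H\ge1$, and that $d\ge1$. Then $\Sigma=\partial\Omega$, and
$\Omega$ is flat with $A=\mathrm{Id}$. Attaching the exterior of the unit ball
gives a complete flat manifold which is Euclidean outside a compact set. By
Bishop's volume comparison it is $\R^{n+1}$, so $\Omega$ is the unit ball. This
is a finite width form of Miao's rigidity theorem \cite{Mi} for spin manifolds.
Euclidean annuli show that the condition $d\ge1$ cannot be relaxed.

Finally, let $\Rad(\Sigma)$ be the supremum of the radii of the round
$n$--spheres onto which $\Sigma$ admits a $1$--Lipschitz map of non-zero degree.
B\"ar \cite{Ba1} proved that $\lambda_1\le n/(2\Rad(\Sigma))$ for every closed
connected spin $n$--manifold.

\begin{theorem}
Under the hypotheses of Theorem \ref{profile},
$$
H_0\,\Theta_n(H_0d)\le\frac1{\Rad(\Sigma)},
$$
and $\Theta_n$ is again the largest nondecreasing function with this property.
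In particular, $H_0\le1/\Rad(\Sigma)$ whenever $d\ge1/H_0$.
\end{theorem}

\begin{proof}
Combine B\"ar's inequality with (\ref{theta}). In the examples which prove the
optimality in Theorem \ref{profile}, the hypersurface $\Sigma$ is a round sphere,
so B\"ar's inequality is an equality.
\end{proof}

For $d=\infty$ this is Gromov's fill-in inequality \cite{Gr2}.

\begin{thebibliography}{HMZ2}

\bibitem[AL]{AL} B. Ammann, S. Lockman, \emph{Rigidity for spin fill-ins with
scalar curvature bounded from below}, arXiv:2608.06935.

\bibitem[B\"a1]{Ba1} C. B\"ar, \emph{Dirac eigenvalues and the hyperspherical
radius}, arXiv:2407.21704.

\bibitem[B\"a2]{Ba2} C. B\"ar, \emph{Upper bound for the total mean curvature of
spin fill-ins}, arXiv:2601.06713.

\bibitem[BB]{BB} C. B\"ar, W. Ballmann, \emph{Boundary value problems for
elliptic differential operators of first order}, Surv. Differ. Geom. \textbf{17}
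(2012), 1--78.

\bibitem[BTW]{BTW} S. Brendle, R. Tsiamis, Y. Wang, \emph{On fill-ins with scalar
curvature bounded from below and an inequality of Hijazi--Montiel--Rold\'an},
arXiv:2510.17780.

\bibitem[CZ]{CZ} S. Cecchini, R. Zeidler, \emph{Scalar and mean curvature
comparison via the Dirac operator}, Geom. Topol. \textbf{28} (2024), 1167--1212.

\bibitem[Ch]{Ch} T.-K. A. Chow, \emph{Sharp fill-in inequalities and rigidity for
spin initial data sets}, arXiv:2611.19617.

\bibitem[De]{De} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer,
1985.

\bibitem[Fr]{Fr} T. Friedrich, \emph{Der erste Eigenwert des Dirac-Operators
einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung},
Math. Nachr. \textbf{97} (1980), 117--146.

\bibitem[Gr1]{Gr1} M. Gromov, \emph{Metric inequalities with scalar curvature},
Geom. Funct. Anal. \textbf{28} (2018), 645--726.

\bibitem[Gr2]{Gr2} M. Gromov, \emph{Four lectures on scalar curvature}, in:
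Perspectives in Scalar Curvature, Vol. 1, World Scientific, 2023, 1--514.

\bibitem[GN]{GN} N. Gro{\ss}e, R. Nakad, \emph{Boundary value problems for
noncompact boundaries of Spin$^c$ manifolds and spectral estimates}, Proc. London
Math. Soc. \textbf{109} (2014), 946--974.

\bibitem[HM]{HM} O. Hijazi, S. Montiel, \emph{A holographic principle for the
existence of parallel spinor fields and an inequality of Shi--Tam type}, Asian J.
Math. \textbf{18} (2014), 489--506.

\bibitem[HMR]{HMR} O. Hijazi, S. Montiel, A. Rold\'an, \emph{Dirac operators on
hypersurfaces of manifolds with negative scalar curvature}, Ann. Global Anal.
Geom. \textbf{23} (2003), 247--264.

\bibitem[HMZ1]{HMZ} O. Hijazi, S. Montiel, X. Zhang, \emph{Dirac operator on
embedded hypersurfaces}, Math. Res. Lett. \textbf{8} (2001), 195--208.

\bibitem[HMZ2]{HMZ2} O. Hijazi, S. Montiel, X. Zhang, \emph{Conformal lower
bounds for the Dirac operator of embedded hypersurfaces}, Asian J. Math.
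\textbf{6} (2002), 23--36.

\bibitem[LUY]{LUY} M. Lesourd, R. Unger, S.-T. Yau, \emph{The positive mass
theorem with arbitrary ends}, J. Differential Geom. \textbf{128} (2024),
257--293.

\bibitem[Mi]{Mi} P. Miao, \emph{Positive mass theorem on manifolds admitting
corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002),
1163--1182.

\bibitem[Ra1]{Ra1} S. Raulot, \emph{Rigidity of compact Riemannian spin manifolds
with boundary}, Lett. Math. Phys. \textbf{86} (2008), 177--192.

\bibitem[Ra2]{Ra2} S. Raulot, \emph{Dirac eigenvalues and spacetime mean
curvature estimates for DEC spin fill-ins}, arXiv:2609.08720.

\end{thebibliography}

\end{document}
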